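\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\Ha}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Optimal Gevrey regularity for boundary layers of plasma]{On the optimal Gevrey regularity for boundary layers of plasma with displacement current and Cattaneo's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the hyperbolic boundary-layer system that Aarach, De Anna, Paicu and Zhu derived from the Navier--Stokes--Maxwell equations with Cattaneo's law, and solved globally for small analytic data. We determine the tangential regularity that this system requires.

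We first show that it is well posed in the Gevrey class $\sigma$ for every $\sigma\in[1,2]$, locally in time for all data and globally for small data. The global solutions lose an arbitrarily small part of their Gevrey radius and decay at the rate of the linear flow.

Secondly, we prove that the index $2$ is optimal for the nonlinear problem. In any Gevrey class $\sigma>2$, a generic datum generates no solution with three tangential derivatives on any time interval. Finally, at the index $2$, the smallness condition for global existence cannot be removed.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification:} 35Q35, 35Q61, 35A01, 35R25, 76W05.

\noindent\textbf{Keywords:} Boundary layers, Navier--Stokes--Maxwell equations, Cattaneo's law, Gevrey classes, non-existence, Carleman estimates.

\section{Introduction}

In a plasma moving at relativistic speed, the displacement current cannot be dropped from Amp\`ere's law, and it is natural to let viscous effects travel at finite speed by means of Cattaneo's law. Taking both effects into account, Aarach, De Anna, Paicu and Zhu \cite{ADPZ} formally derived the following boundary-layer equations in the strip $\mathcal S=\R\times(0,1)$:
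\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\J\pa_t^2u+\pa_tu+u\pa_xu+v\pa_yu-\pa_y^2u+\pa_xp=\Ha^2(b_1b_2v-ub_2^2-b_2e),\\
&\pa_yp=\Ha^2(b_1b_2u-b_1^2v+b_1e),\\
&\tfrac{\kappa}{{\rm Pr_m}}\pa_t^2b_1+\pa_tb_1+u\pa_xb_1+v\pa_yb_1-\tfrac1{{\rm Pr_m}}\pa_y^2b_1=b_1\pa_xu+b_2\pa_yu,\\
&\textstyle v=-\int_0^y\pa_xu,\qquad b_2=-\int_0^y\pa_xb_1,\qquad e=-\int_0^y\pa_tb_1,\\
&u=v=b_1=0\quad\text{on }\{y=0\}\cup\{y=1\}.
\end{aligned}\right.
\end{equation}
Their main analytical result \cite[Theorems 1.3 and 3.1]{ADPZ} gives a global solution for small data that are analytic in $x$, with a radius of analyticity that tends to zero exponentially in time. In this paper we replace analyticity by the optimal regularity assumption.

\subsection{Overview of System \eqref{sys}}
The unknowns are the velocity $(u,v)$, the magnetic field $(b_1,b_2)$, the electric field $e$ and the pressure $p$. The constants $\J,\Ha,\kappa,{\rm Pr_m}$ are positive and arbitrary. System \eqref{sys} is the reduced system of \cite[Section 3.2]{ADPZ}, for which the existence theorem of that paper is proved. As there, $b_2$ and $e$ are recovered by integration from $y=0$, and no further equation or boundary condition is imposed on them. The condition $v|_{y=1}=0$, which is used in \cite{ADPZ} to integrate the pressure by parts, amounts to $\int_0^1u\,dy=0$.

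\subsection{A brief overview of hyperbolic boundary layers}
For the classical Prandtl equations, the role of the Gevrey index $2$ emerged from the linear instability of G\'erard-Varet and Dormy \cite{GD} and the existence theorem of Dietert and G\'erard-Varet \cite{DG}.

When $b_1=0$, System \eqref{sys} is the hyperbolic hydrostatic Navier--Stokes system. Paicu and Zhang \cite{PZ} solved it globally for small Gevrey-2 data; see also Li and Xu \cite{LX} for the hyperbolic Prandtl equations and Li and Yang \cite{LY} for three dimensions. These works exploit the fact that two time derivatives pay for one tangential derivative. We use this idea as well.

With the displacement current but without Cattaneo's law, Liu, Paicu and Zhang \cite{LPZ} obtained local Gevrey-2 solutions around a non-zero background magnetic field. Raees and Zhao \cite{RZ} treated a field transverse to the plane of motion, and obtained global Gevrey-2 solutions near a non-zero constant field. Li and Xu \cite{LX2} reached the index $7/6$ for a related MHD-wave system with convex data.

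On the negative side, Raees and Zhao \cite{RZ} showed that the linear equation $(\pa_t^2+\pa_t-\pa_y^2+y(1-y)\pa_x)h=0$ has solutions of frequency $k$ which grow exponentially at a rate of order $\sqrt k$. Linear growth does not by itself exclude solutions of a nonlinear problem. Non-existence theorems for non-hyperbolic first-order systems are due to M\'etivier \cite{Me}. When Cattaneo's operator acts also on the convection, the linearised equations behave differently and are well posed in Gevrey 3, as shown by De Anna, Kortum and Scrobogna \cite{DKS}. We do not treat that variant.

We know of no earlier result for \eqref{sys} with a magnetic field beyond the analytic class, and of no earlier non-existence result even for $b_1=0$.

\subsection{Statement of our results}
We write $b=b_1$, denote derivatives by subscripts, and set $\br\xi=1+|\xi|$. For $\sigma\ge1$ and $\rho,s\ge0$, let
\[
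\Lambda=\br{D_x}^{1/\sigma},\qquad \|f\|_{\rho,s}=\|\br{D_x}^se^{\rho\Lambda}f\|_{L^2(\mathcal S)} .
\]
The space $X^\sigma_{\rho,s}$ consists of the real quadruples $Z=(u,u_t,b,b_t)$ such that $u=b=0$ at $y=0,1$, $\int_0^1u\,dy=\int_0^1u_t\,dy=0$, and
\[
\|Z\|_{\rho,s}:=\|(u_y,u_t,b_y,b_t)\|_{\rho,s}<\infty .
\]
We abbreviate $X^\sigma_\rho=X^\sigma_{\rho,0}$. The Sobolev space $X_{0,s}$ does not depend on $\sigma$.

A \emph{solution} on $[0,T]$ is a function $Z\in L^\infty(0,T;X_{0,3})$ which satisfies \eqref{sys} in the sense of distributions for some pressure, and attains the datum $Z_0=(u_0,u_1,b^0,b^1)$. It is a \emph{Gevrey solution} if moreover $Z\in L^\infty(0,T;X^2_\rho)$ for some $\rho>0$.

The linearisation at zero is a pair of damped wave equations in $y$, in which $x$ is a parameter. By expansion in eigenfunctions, its flow satisfies
\begin{equation}\label{lin}
\|e^{t\cL}Z\|_{\rho,s}\le C_\cL e^{-\beta t}\|Z\|_{\rho,s}
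\end{equation}
for some $C_\cL,\beta>0$ depending only on $\J,\kappa,{\rm Pr_m}$. We fix any such pair.

\begin{theorem}\label{T1}
Let $1\le\sigma\le2$ and $0<\tau<\tau_0$.
\begin{enumerate}
\item[(i)] For any $R>0$ there is $T>0$ such that each datum with $\|Z_0\|_{\tau_0,0}\le R$ generates a solution $Z\in C([0,T];X^\sigma_\tau)$, and the map $Z_0\mapsto Z$ is Lipschitz between these spaces. Gevrey solutions are unique.
\item[(ii)] There is $\eps_*>0$ such that, if $\|Z_0\|_{\tau_0,0}\le\eps_*$, then the solution is global and
\[
\|Z(t)\|_{\tau,0}\le2C_\cL\,e^{-\beta t}\|Z_0\|_{\tau_0,0}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

No structural assumption is made, and the regularity in $y$ is the same as in \cite{ADPZ}. Even for $\sigma=1$, part (ii) adds that the radius of analyticity stays above any prescribed $\tau<\tau_0$. Unlike \cite{ADPZ}, we do not track the dependence of $\eps_*$ on the physical constants.

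The weight $|\xi|^{1/2}$ cannot be weakened at all. Given a continuous even function $\Theta\ge0$, let $X_\Theta$ be the Hilbert space of those $Z$ for which $e^{\Theta(D_x)}Z\in X_{0,0}$.

\begin{theorem}\label{T2}
Assume that $\Theta(\xi)=o(|\xi|^{1/2})$ as $|\xi|\to\infty$. Then the set of data in $X_\Theta$ which generate a solution on some interval $[0,T]$, $T>0$, is meagre in $X_\Theta$. Its complement contains arbitrarily small, compactly supported data with $b^0=b^1=0$.
\end{theorem}

This covers $X^\sigma_\tau$ for all $\sigma>2$ and $\tau>0$. Hence \emph{System \eqref{sys} is well posed in the Gevrey class $\sigma$ if and only if $\sigma\le2$}. The last sentence of Theorem \ref{T2} shows that the index $2$ of \cite{PZ} is optimal, too.

\begin{theorem}\label{T3}
For any $\tau_0,T>0$ there is a compactly supported datum in $X^2_{\tau_0}$ which generates no Gevrey solution on $[0,T]$.
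\end{theorem}

Thus smallness is necessary in Theorem \ref{T1}(ii) when $\sigma=2$. Theorem \ref{T3} asserts a loss of Gevrey regularity, not the blow-up of a Sobolev norm. We do not know whether large data can break down when $\sigma<2$.

\subsection{Novelties of the analysis}
The main obstacle to Theorem \ref{T1} is the term $b_1^2v$ in $\pa_yp$. It makes $\pa_xp$ lose \emph{two} tangential derivatives, while the argument of \cite{PZ} recovers one. The magnetic field vanishes at the walls, so this term is not coercive either. We add $w=ub_2-vb_1$ to the unknowns, which makes the worst terms cancel. What is left is a derivative of the electric field, and we control it by d'Alembert's formula and the vanishing of $w$ at the wall.

For Theorem \ref{T2}, we observe that $(u_y,b_1)$ satisfies a system of \emph{local} differential inequalities, whatever the solution is. Where $u\ne0$, a Carleman estimate for this system constrains the initial data. The argument needs neither linearisation nor uniqueness of the solution.

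Section \ref{S2} deduces Theorem \ref{T1} from an estimate proved in Section \ref{S3}. Section \ref{S4} deduces Theorems \ref{T2} and \ref{T3} from a necessary condition proved in Section \ref{S5}. The appendix contains two product laws.

\section{Gevrey solutions of System \eqref{sys}}\label{S2}

In Sections \ref{S2} and \ref{S3} we have $1\le\sigma\le2$, all radii are at most $\tau_0$, and $C$ depends only on $\tau_0$ and the physical constants.

\subsection{Gevrey functions in the horizontal direction}
Let $If=\int_0^yf$ and $I^*f=\int_y^1f$. With $\hat f$ the Fourier transform in $x$, set
\[
|f|_\xi=\|\hat f(\xi,\cdot)\|_{L^2(0,1)},\qquad |f|^*_\xi=\sup_{0<y<1}y^{-1}|\hat f(\xi,y)| .
\]
We define $\|f\|^*_{\rho,s}$ like $\|f\|_{\rho,s}$, with $|f|^*_\xi$ in place of $|f|_\xi$. Since $\br\xi\le\Lambda(\xi)^2$, we have
\begin{equation}\label{smooth}
\|f\|_{\rho-\delta,s+k}\le C\delta^{-2k}\|f\|_{\rho,s}\qquad(0<\delta\le\rho,\ \ 0\le k\le4).
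\end{equation}
The next two lemmas are proved in the appendix. The first is a variant of the product law of \cite{ADPZ}.

\begin{lemma}\label{Lprod}
For $1\le s\le3$,
\[
\|(If)g\|_{\rho,s}+\|(If)(Ig)\|^*_{\rho,s}\le C\big(\|f\|_{\rho,s}\|g\|_{\rho,1}+\|f\|_{\rho,1}\|g\|_{\rho,s}\big).
\]
\end{lemma}

\begin{lemma}\label{Lcanc}
For real functions $b,h,z$ with finite $\|\cdot\|_{\rho,3}$ norm,
\[
\big|\br{I^*(bh_x),z}_{\rho,2}+\br{b\,Iz_x,h}_{\rho,2}\big|\le C\|b\|_{\rho,2}\|\Lambda^{1/2}h\|_{\rho,2}\|\Lambda^{1/2}z\|_{\rho,2}.
\]
\end{lemma}

\subsection{Reformulated system}
Put $a=\kappa/{\rm Pr_m}$, $\mu=1/{\rm Pr_m}$ and
\[
w=ub_2-vb=b\,Iu_x-u\,Ib_x,\qquad j=e+w.
\]
The right-hand sides of the first two equations of \eqref{sys} are $-\Ha^2jb_2$ and $\Ha^2jb$. Hence $p+\Ha^2I^*(jb)$ does not depend on $y$. Denoting its $x$-derivative by $q(t,x)$, we can write \eqref{sys} as
\begin{align}
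\J u_{tt}+u_t-u_{yy}+q&=\Ha^2I^*(bw_x)+F,\label{eu}\\
ab_{tt}+b_t-\mu b_{yy}&=w_y,\label{eb}
\end{align}
while the definition of $w$ gives
\begin{equation}\label{ew}
w_t=b\,Iu_{tx}+G .
\end{equation}
Here
\begin{gather*}
F=-uu_x+u_yIu_x+\Ha^2\big\{jIb_x+I^*(jb_x+be_x)\big\},\\
G=b_tIu_x-u_tIb_x+ue_x,\qquad w_y=b_yIu_x+bu_x-u_yIb_x-ub_x .
\end{gather*}
Introduce the list
\[
\cA=(u_t,u_x,u_y,b_t,b_x,b_y,e_x),\qquad\text{for which}\quad\|\cA\|_{\rho,s}\le C\|Z\|_{\rho,s+1}.
\]
Since $u=Iu_y$, $b=Ib_y$ and $j=Ij_y$ with $j_y=w_y-b_t$, we have the following structure.
\begin{itemize}
\item[(S)] The terms of $w$ have the form $(If)(Ig)$, and those of $w_y$ and $G$ have the form $(If)g$, with $f,g\in\cA$. The terms of $F$ have the form $(If)g$, $(If)(Ig)$ or $I^*((If)g)$, with $g\in\cA$ and $f\in\cA\cup\{j_y\}$.
\end{itemize}

Testing \eqref{eu} against functions of zero vertical mean removes $q$. Let $\Pi$ subtract the vertical mean, and set
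\[
\cN(Z)=\big(0,\ \J^{-1}\Pi(\Ha^2I^*(bw_x)+F),\ 0,\ a^{-1}w_y\big).
\]
Lemma \ref{Lprod} and (S) yield
\begin{equation}\label{Nbound}
\|w\|_{\rho,s}\le C\|Z\|_{\rho,s+1}^2\quad(1\le s\le3),\qquad
\|\cN(Z)\|_{\rho,0}\le C\big(\|Z\|_{\rho,3}^2+\|Z\|_{\rho,3}^3\big).
\end{equation}
By the standard theory of linear wave equations \cite[Chapter 3, Section 8]{LM}, solutions are therefore continuous in $X_{0,0}$, obey the energy identity, and are characterised by
\begin{equation}\label{Duh}
Z(t)=e^{t\cL}Z_0+\int_0^te^{(t-t')\cL}\cN(Z(t'))\,dt'.
\end{equation}
Let $\mathbb P_n$ be the projection onto the frequencies $|\xi|\le n$. The \emph{truncated system} is \eqref{Duh} with $\mathbb P_nZ_0$ and $\mathbb P_n\cN$ in place of $Z_0$ and $\cN$. Identity \eqref{ew} remains valid for it.

\begin{lemma}\label{Lcomp}
Let $Z^n$ be bounded in $L^\infty(0,T;X_{0,3})$, with $Z^n(0)\to Z_0$ in $X_{0,0}$. Assume that each $Z^n$ solves \eqref{sys}, or that each $Z^n$ solves the $n$-th truncated system. Then a subsequence converges weakly-$*$ to a solution with datum $Z_0$.
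\end{lemma}

\begin{proof}
For $i\le2$, the functions $\pa_x^i(u^n,b^n)$ are bounded in $L^\infty$ and in $H^1((0,T)\times\mathcal S)$. Along a subsequence, they and their primitives in $y$ converge boundedly almost everywhere. Each term of $\cN$ is at most linear in the remaining factors $u_y,b_y,e,e_x$, which converge weakly. Hence $\cN(Z^n)\to\cN(Z)$ weakly, and we can pass to the limit in \eqref{Duh}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The following estimate gives both bounds and uniqueness. For two states $Z,\bar Z$ and any quantity $f$ built from the state, we write $\jp f=f-\bar f$.

\begin{prop}\label{P1}
There is $c_0>0$ with the following property. Let $K,M,T>0$ and $\rho(t)=\rho_0-Kt$ satisfy
\begin{equation}\label{cond}
KT<\rho_0,\qquad(M+M^2)(K^{-1}+K^{-2})\le c_0 .
\end{equation}
Assume that one of the following holds on $[0,T]$:
\begin{enumerate}
\item[(a)] $Z$ solves a truncated system, $\bar Z=0$, and $\|Z(t)\|_{\rho(t),2}\le M$;
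\item[(b)] $Z$ and $\bar Z$ solve \eqref{sys}, and $\|Z(t)\|_{\rho(t),4},\ \|\bar Z(t)\|_{\rho(t),4}\le M$.
\end{enumerate}
Then
\[
\sup_{t\le T}\|\jp Z(t)\|_{\rho(t),2}\le C\,\mathsf E_0,\qquad\mathsf E_0:=\|\jp Z(0)\|_{\rho_0,3}+\|\jp w(0)\|_{\rho_0,2}.
\]
\end{prop}

We postpone the proof to Section \ref{S3} and conclude in three steps.

\smallskip\noindent\emph{Step 1: construction.}
Let $\|Z_0\|_{\rho_0,3}\le R_0$. In case (a), the bound of Proposition \ref{P1} is at most $C_1(R_0+R_0^2)$ for some $C_1\ge1$, by \eqref{Nbound}. Take $M=2C_1(R_0+R_0^2)$, and let $K,T$ satisfy \eqref{cond}.

The map $\mathbb P_n\cN$ is Lipschitz on bounded subsets of $\mathbb P_nX_{0,0}$, so the truncated system has a maximal solution $Z^n$. As long as $t\le T$ and the norm $\|Z^n(t)\|_{\rho(t),2}$ has not exceeded $M$, it is at most $M/2$. By continuity, $Z^n$ exists on $[0,T]$ and keeps this bound. Since $\rho(T)>0$, Lemma \ref{Lcomp} gives a solution with
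\begin{equation}\label{step1}
\|Z(t)\|_{\rho(t),2}\le C_1(R_0+R_0^2)\qquad(0\le t\le T).
\end{equation}

\smallskip\noindent\emph{Step 2: proof of} (i).
Let $\delta=(\tau_0-\tau)/4$. Apply Step 1 with $\rho_0=\tau_0-\delta$, with $K$ large, and with $KT\le\delta$. By \eqref{smooth}, the solutions are bounded in $X^\sigma_{\tau_0-3\delta,4}$, uniformly in the data. They are continuous in $X^\sigma_\tau$ by \eqref{Nbound} and \eqref{Duh}.

In case (b), Lemma \ref{Lprod} gives $\mathsf E_0\le C(1+M)\|\jp Z(0)\|_{\rho_0,3}$. We apply this case with $\rho_0=\tau_0-3\delta$, after enlarging $K$ and reducing $T$ so that $KT\le\delta$. This gives the Lipschitz dependence.

Two Gevrey solutions are bounded in $X^2_{\rho,4}$ for some $\rho>0$. If they agree at one time, case (b) shows that they agree on a subsequent interval of fixed length. Uniqueness follows by iteration.

\smallskip\noindent\emph{Step 3: proof of} (ii).
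Define $\|Z\|'_\rho=\sup_{t\ge0}e^{\beta t}\|e^{t\cL}Z\|_{\rho,0}$. Then
\[
\|Z\|_{\rho,0}\le\|Z\|'_\rho\le C_\cL\|Z\|_{\rho,0},\qquad\|e^{t\cL}Z\|'_\rho\le e^{-\beta t}\|Z\|'_\rho .
\]
Set $\delta_n=\min\{1,(\tau_0-\tau)/6\}(n+1)^{-2}$ and $\tau_{n+1}=\tau_n-3\delta_n$, so that $\tau_n>\tau$ for all $n$.

Suppose that the solution has been built up to time $n$, and put $\eps_n=\|Z(n)\|'_{\tau_n}$. We restart at time $n$ and apply Step 1 with
\[
\rho_0=\tau_n-\delta_n,\qquad K=\delta_n,\qquad T=1,\qquad R_0=C\delta_n^{-6}\eps_n .
\]
Condition \eqref{cond} holds when $\delta_n^{-8}\eps_n$ is small enough. In that case the solution extends to $[n,n+1]$, where $\|Z(t)\|_{\tau_{n+1},3}\le C\delta_n^{-8}\eps_n\le1$ by \eqref{step1} and \eqref{smooth}. Now \eqref{Nbound} and \eqref{Duh} give
\[
\|Z(t)\|'_{\tau_{n+1}}\le e^{-\beta(t-n)}\eps_n\big(1+C\delta_n^{-16}\eps_n\big)\qquad(n\le t\le n+1).
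\]
The series $\sum_n\delta_n^{-16}e^{-\beta n}$ converges. If $\eps_0$ is small, an induction therefore shows that every step is allowed, that $\eps_n\le2e^{-\beta n}\eps_0$, and that $\prod_{i\le n}(1+C\delta_i^{-16}\eps_i)\le2$. Hence $\|Z(t)\|_{\tau,0}\le2e^{-\beta t}\eps_0$ for all $t$, which proves Theorem \ref{T1}.\qed

\section{Proof of Proposition \ref{P1}}\label{S3}

We use the space-time norms
\[
\tn f_\pm^2=\int_0^T\|(K\Lambda)^{\pm1/2}f(t)\|_{\rho(t),2}^2\,dt,
\]
and the analogous norm $\tn f^*_-$ built on $\|\cdot\|^*_{\rho,s}$. Set
\[
\mathsf D=\tn{\jp{(u_t,u_y,b_t,b_y,w)}}_+,\qquad\mathsf A=\tn{\jp\cA}_- .
\]
These quantities are finite and the computations below are legitimate, because of the frequency truncation in case (a) and of the two additional derivatives in case (b).

\subsection{Estimates of the nonlinear terms}
Let $s=2-\frac1{2\sigma}\in[1,2]$, so that $\|(K\Lambda)^{-1/2}f\|_{\rho,2}=K^{-1/2}\|f\|_{\rho,s}$. We write $\rho=\rho(t)$. For $f,g\in\cA$,
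\begin{equation}\label{bil}
\|\jp{(If)g}\|_{\rho,s}+\|\jp{(If)(Ig)}\|^*_{\rho,s}\le CM\|\jp\cA\|_{\rho,s}.
\end{equation}
In case (a) this is Lemma \ref{Lprod}, since $\|\cA\|_{\rho,1}\le CM$. In case (b) we first write $\jp{(If)g}=(If)\jp g+(I\jp f)\bar g$, and then use that $\cA$ and $\bar\cA$ are bounded by $CM$ in $\|\cdot\|_{\rho,s}$.

By \eqref{bil}, $\|\jp{j_y}\|_{\rho,s}\le C(1+M)\|\jp\cA\|_{\rho,s}$. Moreover $j_y$ is bounded by $C(M+M^2)$, in the norm $\|\cdot\|_{\rho,1}$ in case (a) and in the norm $\|\cdot\|_{\rho,s}$ in case (b). So \eqref{bil} also holds for $f=j_y$, with $M+M^2$ in place of $M$. Property (S) now gives
\begin{equation}\label{nl1}
\tn{\jp{w_y}}_-+\tn{\jp G}_-+\tn{\jp w}_-^*\le CM\mathsf A,\qquad\tn{\jp F}_-\le C(M+M^2)\mathsf A .
\end{equation}
We also need
\begin{equation}\label{nl2}
\tn{\jp b\,\bar w_x}_-+\tn{\jp b\,I\bar u_{tx}}_-\le C(M+M^2)\mathsf A .
\end{equation}
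In case (a) the left-hand side vanishes. In case (b) we use Lemma \ref{Lprod} with $\jp b=I\jp{b_y}$, together with $\|\bar w\|_{\rho,3}\le CM^2$ and $\|\bar u_t\|_{\rho,3}\le M$.

\subsection{Estimates related to the equations of $u$, $b$ and $w$}
Take the differences of \eqref{eu}, \eqref{eb} and \eqref{ew}, and pair them in $\br{\cdot,\cdot}_{\rho(t),2}$ with $\jp{u_t}$, $\jp{b_t}$ and $\Ha^2\jp w$, respectively. The term $q$ disappears because $\jp{u_t}$ has zero vertical mean. In case (a) the projection $\mathbb P_n$ disappears as well, because it fixes $u_t$ and $b_t$. Let
\[
Y=\jp{(\sqrt\J\,u_t,\ u_y,\ \sqrt a\,b_t,\ \sqrt\mu\,b_y,\ \Ha w)}.
\]
Dropping the damping terms, which have the good sign, we obtain
\begin{align*}
\frac12\frac d{dt}\|Y\|_{\rho(t),2}^2+K\|\Lambda^{1/2}Y\|^2_{\rho,2}
\le{}&\Ha^2\Big\{\br{I^*(b\jp w_x),\jp{u_t}}_{\rho,2}+\br{b\,I\jp{u_t}_x,\jp w}_{\rho,2}\Big\}\\
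&+\br{\jp F+\Ha^2I^*(\jp b\bar w_x),\jp{u_t}}_{\rho,2}+\br{\jp{w_y},\jp{b_t}}_{\rho,2}\\
&+\Ha^2\br{\jp G+\jp b\,I\bar u_{tx},\jp w}_{\rho,2}.
\end{align*}
The braces contain the terms that would lose too many derivatives if estimated separately. By Lemma \ref{Lcanc}, their sum is at most $CM\|\Lambda^{1/2}Y\|_{\rho,2}^2$. For the other terms we use $\int_0^T|\br{f,g}_{\rho,2}|\,dt\le\tn f_-\tn g_+$ with \eqref{nl1} and \eqref{nl2}. Hence
\begin{equation}\label{energy}
\sup_{t\le T}\|\jp Z\|^2_{\rho(t),2}+\mathsf D^2\le C\big(\mathsf E_0^2+MK^{-1}\mathsf D^2+(M+M^2)\mathsf A\mathsf D\big).
\end{equation}

\subsection{Estimates of the tangential derivatives and of the electric field}
It remains to bound $\mathsf A$. The relations used here are linear in $(u,b,e,w)$, so we omit the brackets $\jp\cdot$. Since $\Lambda\ge1$,
\begin{equation}\label{A1}
\tn{(u_t,u_y,b_t,b_y)}_-\le K^{-1}\tn{(u_t,u_y,b_t,b_y)}_+ .
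\end{equation}

Fix $\xi$ and let $\gamma=K\Lambda(\xi)$. The restriction $\sigma\le2$ gives
\begin{equation}\label{half}
\gamma^{-1/2}|\xi|\le K^{-2}\gamma^{3/2}.
\end{equation}
Write $\|\cdot\|_\gamma$ for the norm of $L^2((0,T),e^{-2\gamma t}dt)$. From $u(t)=u(0)+\int_0^tu_t$ and Young's inequality,
\[
\gamma^{3/2}\big\||u|_\xi\big\|_\gamma\le\gamma|u(0)|_\xi+\gamma^{1/2}\big\||u_t|_\xi\big\|_\gamma .
\]
Multiply by $K^{-2}\br\xi^2e^{\rho_0\Lambda(\xi)}$, use \eqref{half}, and take the $L^2$ norm in $\xi$. The same applies to $b$, so that
\begin{equation}\label{A2}
\tn{u_x}_-\le K^{-1}\|u(0)\|_{\rho_0,3}+K^{-2}\tn{u_t}_+,\qquad
\tn{b_x}_-\le K^{-1}\|b(0)\|_{\rho_0,3}+K^{-2}\tn{b_t}_+ .
\end{equation}

For the electric field we claim that
\begin{equation}\label{dal}
|e(t)|_\xi\le C|(b_y,b_t)(0)|_\xi+C\int_0^t|(b_t,w)(t')|_\xi\,dt'+C\int_0^t(t-t')|w(t')|^*_\xi\,dt'.
\end{equation}
In case (a) this is trivial for $|\xi|>n$. In all other cases \eqref{eb} reads $a\hat b_{tt}-\mu\hat b_{yy}=\hat j_y$. Extend $\hat b$ to an odd and $\hat j$ to an even $2$-periodic function of $y$. The equation then holds on the line. The free wave with the data of $\hat b$ contributes the first term of \eqref{dal}. By d'Alembert's formula, the contribution of the source to $-\hat e=I\hat b_t$ is
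\[
\frac1{2a}\int_0^t\big[\hat j(t',y+r)+\hat j(t',y-r)-2\hat j(t',r)\big]\,dt',\qquad r=\sqrt{\mu/a}\,(t-t').
\]
The first two terms of the integrand are bounded in $L^2(0,1)$ by $C|(b_t,w)|_\xi$. The distance from $r$ to $2\mathbb Z$ is at most $r$, so the third satisfies $|\hat j(t',r)|\le|b_t|_\xi+r|w|_\xi^*$. This proves \eqref{dal}.

The kernels $e^{-\gamma t}$ and $te^{-\gamma t}$ have $L^1(\R_+)$ norms $\gamma^{-1}$ and $\gamma^{-2}$. Hence \eqref{dal} implies
\[
\gamma^{3/2}\big\||e|_\xi\big\|_\gamma\le C\Big(\gamma|(b_y,b_t)(0)|_\xi+\gamma^{1/2}\big\||(b_t,w)|_\xi\big\|_\gamma+\gamma^{-1/2}\big\||w|_\xi^*\big\|_\gamma\Big).
\]
Arguing as for \eqref{A2} and using \eqref{nl1}, we find
\begin{equation}\label{A3}
\tn{e_x}_-\le C\big(K^{-1}\mathsf E_0+K^{-2}\mathsf D+K^{-2}M\mathsf A\big).
\end{equation}

We now add \eqref{A1}, \eqref{A2} and \eqref{A3}. For small $c_0$, the term $K^{-2}M\mathsf A$ is absorbed thanks to \eqref{cond}, and
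\[
(M+M^2)\mathsf A\le Cc_0(\mathsf E_0+\mathsf D).
\]
Inserting this into \eqref{energy} and reducing $c_0$ once more proves Proposition \ref{P1}.\qed

\section{Non-existence of solutions}\label{S4}

\subsection{A necessary condition on the initial data}
Fix an even function $0\le\chi\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, which belongs to the Gevrey class $3/2$. For $n\ge1$ let
\[
\ell_n=2^{-n},\qquad x_n=8\ell_n,\qquad\chi_n(x)=\chi\Big(\frac{x-x_n}{2\ell_n}\Big).
\]
The functions $\chi_n$ have disjoint supports in $(0,5)$. Given sequences $k_n>0$ and $\nu_n\ge\ell_n^{-4}$, set
\[
\Omega(x)=\sum_{n\ge1}e^{-\nu_n}\chi_n(x)\cos(k_nx).
\]
The numbers $B_n=\|e^{\br{D_x}^{1/2}}\chi_n\|_{L^2}$ are finite. Since $\br\xi^{1/2}\le\br{\xi\pm k}^{1/2}+\sqrt k$,
\begin{equation}\label{packet}
\big\|e^{\theta\br{D_x}^{1/2}}(\chi_n\cos kx)\big\|_{L^2}\le B_ne^{\theta\sqrt k}\qquad(0<\theta\le1).
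\end{equation}
For a solution $Z$, define
\[
\mathcal M_Z(x)=\operatorname*{ess\,sup}_{t\le T}\ \sum_{i\le2}\|\pa_x^i(u_y,u_t,b_y,b_t)(t,x,\cdot)\|_{L^2(0,1)} .
\]
By Sobolev embedding in $x$, this function is bounded and continuous.

\begin{prop}\label{P2}
Let $[y_0-r_0,y_0+r_0]\subset(0,1)$ and $\eps,T,M>0$. There is a constant $C_*$, depending only on these numbers and the physical constants, with the following property. Let $Z$ be a solution on $[0,T]$ such that $\mathcal M_Z\le M$ on some interval $(0,x_*)$, $x_*\le1$. Assume that
\begin{equation}\label{data}
u_0=\eps,\qquad\pa_yu_1=\eps\,\Omega(x),\qquad b^0=b^1=0\qquad\text{for }0<x<x_*,\ |y-y_0|<r_0.
\end{equation}
Then $\limsup_{n\to\infty}k_n/\nu_n^2\le C_*$.
\end{prop}

The proof is given in Section \ref{S5}.

\subsection{Proof of Theorem \ref{T2}}
Let $\theta_n=1/(2\sqrt n)$, and choose $A_n$ such that $\Theta(\xi)\le\theta_n\br\xi^{1/2}+A_n$. Take $k_n=n\nu_n^2$, with $\nu_n\ge\ell_n^{-4}$ so large that $B_ne^{A_n-\nu_n/2}\le2^{-n}$. By \eqref{packet}, $e^{\Theta(D_x)}\Omega\in L^2$.

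The data that vanish near $y=0$ are dense in $X_\Theta$. Indeed, $C_c^\infty(0,1)$ is dense in $H^1_0(0,1)$ and in $L^2(0,1)$, and this remains true under the constraint of zero mean. Let $Z_*\in X_\Theta$ vanish for $y\le4r_0<1$, and put $y_0=2r_0$. Choose $\psi_0,\psi_1\in C_c^\infty(0,4r_0)$ of zero mean, with $\psi_0=\psi_1'=1$ on $[r_0,3r_0]$. The datum
\begin{equation}\label{bad}
Z_0=Z_*+\eps\big(\chi(x)\psi_0(y),\ \Omega(x)\psi_1(y),\ 0,\ 0\big)
\end{equation}
satisfies \eqref{data} with $x_*=\frac12$, while $k_n/\nu_n^2\to\infty$. By Proposition \ref{P2}, it generates no solution on any interval. Letting $\eps\to0$ shows that such data are dense. The choice $Z_*=0$ gives the last assertion of the theorem.

Finally, let $\mathcal F_N\subset X_\Theta$ be the set of data that generate a solution on $[0,1/N]$ bounded by $N$ in $X_{0,3}$. It is closed by Lemma \ref{Lcomp}, and we have just seen that it has empty interior. Hence $\bigcup_N\mathcal F_N$ is meagre.\qed

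\subsection{Proof of Theorem \ref{T3}}
Here $\sigma=2$. We first show that information does not travel in the $x$-direction.

\begin{lemma}\label{Lloc}
Let $Z,\bar Z$ be Gevrey solutions on $[0,T]$ with zero magnetic data. If their data agree for $x<0$, then $Z=\bar Z$ for $x<0$ and all $t\le T$.
\end{lemma}

\begin{proof}
The construction in Step 1 of Section \ref{S2} preserves the condition $b=0$. By uniqueness, applied on successive intervals of fixed length, $b=\bar b=0$. Thus $d=u-\bar u$ solves, up to a function of $(t,x)$,
\[
\J d_{tt}+d_t-d_{yy}=\mathcal Bd:=-ud_x-d\bar u_x+(Iu_x)d_y+(Id_x)\bar u_y .
\]
Let $M$ bound both solutions in $X^2_{\rho_0,4}$ for some $\rho_0>0$. We use the norms of Section \ref{S3} on a time interval of length $\min\{T,\rho_0/(2K)\}$.

Let $\mathcal Gf$ be the solution of the linear equation with source $\Pi f$ and zero data. The energy identity gives $\tn{(\pa_t,\pa_y)\mathcal Gf}_+\le C\tn f_-$. Lemma \ref{Lprod}, \eqref{A1} and \eqref{A2} then yield
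\[
\tn{\mathcal B\mathcal Gf}_-\le CM\tn{(\pa_x,\pa_y)\mathcal Gf}_-\le CM(K^{-1}+K^{-2})\tn f_-\le\tfrac12\tn f_-
\]
for $K$ large. Write $d=d^0+\mathcal G\mathcal Bd$, where $d^0$ is the free linear evolution. Then $\mathcal Bd=\sum_{i\ge0}(\mathcal B\mathcal G)^i\mathcal Bd^0$. The function $d^0$ vanishes for $x<0$, and both $\mathcal B$ and $\mathcal G$ preserve this property. So $d=0$ for $x<0$ on the first time interval, and we iterate.
\end{proof}

Take $r_0=1/8$, $y_0=1/4$ and $\psi_0,\psi_1$ as above. Let $\bar Z$ be the Gevrey solution with datum $(\chi\psi_0,0,0,0)$. After reducing $T$, we may assume that it exists on $[0,T]$. Let $C_*$ be the constant of Proposition \ref{P2} for $\eps=1$ and $M=\mathcal M_{\bar Z}(0)+1$. Set
\[
k_n=(C_*+1)\nu_n^2,\qquad\theta=\tfrac12(C_*+1)^{-1/2},
\]
with $\nu_n\ge\ell_n^{-4}$ so large that $B_ne^{-\nu_n/2}\le2^{-n}$. By \eqref{packet}, the datum \eqref{bad} with $Z_*=0$ and $\eps=1$ belongs to $X^2_\theta$.

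Suppose that it generates a Gevrey solution $Z$ on $[0,T]$. By Lemma \ref{Lloc}, $Z=\bar Z$ for $x<0$. By continuity of $\mathcal M_Z$, we get $\mathcal M_Z\le M$ on some interval $(0,x_*)$. This contradicts Proposition \ref{P2}.

Finally, \eqref{sys} is invariant under $(u,b)\mapsto L\,(u,b)(t,x/L,y)$, which maps $X^2_\theta$ onto $X^2_{\theta\sqrt L}$. The choice $L=(\tau_0/\theta)^2$ completes the proof.\qed

\section{Proof of Proposition \ref{P2}}\label{S5}

In this section, constants depend only on $y_0,r_0,\eps,T,M$ and the physical constants.

\subsection{Estimates related to the vorticity}
Let $\omega=u_y$ and
\[
\mathcal P_1=\J\pa_t^2-\pa_y^2+u\pa_x,\qquad\mathcal P_2=a\pa_t^2-\mu\pa_y^2+u\pa_x .
\]

\begin{lemma}\label{Lreg}
There is a constant $T_0>0$ such that, on $(0,T_0)\times(0,x_*)\times(y_0-\frac{r_0}2,y_0+\frac{r_0}2)$,
\[
u\ge\eps/2,\qquad\|u\|_{W^{1,\infty}}+\|(\omega,b)\|_{H^1}\le C,
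\]
and, almost everywhere,
\begin{equation}\label{ineq}
|\mathcal P_1\omega|\le C|(\omega,\omega_t,\omega_y,b,b_t,b_y,b_x)|,\qquad|\mathcal P_2b|\le C|(b,b_t,b_y,\omega)| .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eu} in $y$ removes the pressure:
\begin{equation}\label{vort}
\J\omega_{tt}+\omega_t-\omega_{yy}+(v\omega)_y-v_y\omega=-u\omega_x-\Ha^2(bj_x+b_2j_y),
\end{equation}
where $j_y=-b_t-ub_x-vb_y+bu_x+b_2\omega$. Fix $x\in(0,x_*)$. Since $\mathcal M_Z(x)\le M$, the functions $u,u_x,v,v_y,b,b_2,j_x$ are bounded by $C$. The functions $\omega,\omega_x,b_t,b_x,b_y$, and hence the right-hand side of \eqref{vort}, are bounded by $C$ in $L^\infty_tL^2_y$.

Extend $v$ and this right-hand side by zero to $y\in\R$. Let $\omega^\sharp$ be the finite-energy solution of the resulting linear equation with data $(0,\eps\Omega(x)1_{|y-y_0|<r_0})$. The energy estimate bounds $\omega^\sharp,\omega^\sharp_t,\omega^\sharp_y$ by $C$ in $L^\infty_tL^2_y$.

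On the triangle $|y-y_0|<r_0-t/\sqrt\J$, the difference $d=\omega-\omega^\sharp$ has zero Cauchy data and satisfies $\J d_{tt}-d_{yy}=-d_t-(vd)_y+v_yd$. The first derivatives of the fundamental solution of the wave operator are measures carried by the two characteristics. Therefore $\|d(t)\|\le C\int_0^t\|d(t')\|\,dt'$, where the norms are those of $L^2$ on the sections of the triangle. Hence $d=0$ there.

For $t\le\min\{T,\sqrt\J\,r_0/2\}$ and $|y-y_0|\le r_0/2$, we have thus bounded $\pa_yu_t=\omega_t$ and $\pa_yu_y=\omega_y$ in $L^\infty_tL^2_y$. So $u_t$ and $u_y$ are bounded by $C$. Since $u_0=\eps$, we have $u\ge\eps/2$ for a short time. Inequalities \eqref{ineq} follow from \eqref{vort} and \eqref{eb}.
\end{proof}

\subsection{A Carleman estimate}
We use the classical splitting of a conjugated operator into its symmetric and skew-symmetric parts, with a convexified weight (cf.\ \cite[Chapter VIII]{Ho}). Let
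\begin{gather*}
\mathcal Q=(0,T_1)\times(x_0-\ell,x_0+\ell)\times(y_0-r,y_0+r),\\
\varphi=-t+\tfrac\lambda2t^2-(y-y_0)^2-\ell^{-2}(x-x_0)^2 .
\end{gather*}
Let $\mathcal P=A\pa_t^2-B\pa_y^2+u\pa_x$, where $A,B>0$ are constants, $u\ge\eps/2$ and $\|u\|_{W^{1,\infty}(\mathcal Q)}\le L$. With $\theta=1-\lambda t$ and $V=A\theta^2-4B(y-y_0)^2$, define
\[
\mathcal P^+f=Af_{tt}-Bf_{yy}+\gamma^2Vf,\qquad\mathcal P^-f=2\gamma A\theta f_t-4\gamma B(y-y_0)f_y+uf_x .
\]
Below, $\|\cdot\|$ is the norm of $L^2(\mathcal Q)$, and $\|\cdot\|_0$ is the $L^2$ norm in $(x,y)$ at a fixed time.

\begin{lemma}\label{Lcarl}
There are $\lambda_0,r_1>0$, depending only on $A,B,\eps,L$, such that for each $\lambda\ge\lambda_0$ the following holds with a constant $C=C(A,B,\eps,L,\lambda)$. Let $T_1\le1/(2\lambda)$, $r\le r_1$, $\ell\le1$ and $\gamma\ge C\ell^{-2}$. Let $h\in H^1(\mathcal Q)$ vanish near $t=T_1$ and near the lateral boundary, with $\mathcal Ph\in L^2$, $h(0)=0$ and $h_t(0)\in L^2$. Then $f=e^{\gamma\varphi}h$ satisfies
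\[
\|\mathcal P^+f\|+\|\mathcal P^-f\|+\gamma^{1/2}\|(f_t,f_y,\gamma f)\|+\gamma^{-1/2}\|f_x\|\le C\big(\|e^{\gamma\varphi}\mathcal Ph\|+\gamma^{1/2}\|f_t(0)\|_0\big).
\]
\end{lemma}

\begin{proof}
We take $y_0=0$ and $r_1^2=\min\{1,A/(16B)\}$. A direct computation gives
\begin{equation}\label{conj}
|e^{\gamma\varphi}\mathcal Ph-\mathcal P^+f-\mathcal P^-f|\le C\gamma\ell^{-1}|f| .
\end{equation}
We bound $\|\mathcal P^+f+\mathcal P^-f\|$ from below. The second-order part of $\mathcal P^+$ has constant coefficients, so by mollifying $f$ in $(x,y)$ we may assume that $f\in H^2$. Put $\mathsf N=\gamma\|(f_t,f_y,\gamma f)\|^2$. The constants $c',C'$ below do not depend on $\lambda$. Since $u\ge\eps/2$,
\begin{equation}\label{fx}
|f_x|\le C'\big(|\mathcal P^-f|+\gamma|f_t|+\gamma|f_y|\big).
\end{equation}
We integrate by parts, using that $f=f_x=f_y=0$ at $t=0$ and that $\frac12\le\theta\le1$. First,
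\begin{align*}
\br{\mathcal P^+f,2\gamma A\theta f_t}&=-\gamma A^2\|f_t(0)\|_0^2+\lambda\gamma A\int_{\mathcal Q}\big(Af_t^2+Bf_y^2+\gamma^2(3A\theta^2-4By^2)f^2\big)\\
&\ge-\gamma A^2\|f_t(0)\|_0^2+c'\lambda\mathsf N .
\end{align*}
Secondly,
\[
\gamma\big|\br{\mathcal P^+f,yf_y}\big|=\frac\gamma2\Big|\int_{\mathcal Q}\big(Af_t^2+Bf_y^2-\gamma^2(yV)_yf^2\big)\Big|\le C'\mathsf N .
\]
Thirdly,
\[
\br{\mathcal P^+f,uf_x}=\int_{\mathcal Q}(Bu_yf_y-Au_tf_t)f_x+\frac12\int_{\mathcal Q}u_x\big(Af_t^2-Bf_y^2-\gamma^2Vf^2\big),
\]
whose modulus is at most $\frac14\|\mathcal P^-f\|^2+C'\mathsf N$ by \eqref{fx}. Altogether,
\[
\|\mathcal P^+f+\mathcal P^-f\|^2+2\gamma A^2\|f_t(0)\|_0^2\ge\|\mathcal P^+f\|^2+\tfrac12\|\mathcal P^-f\|^2+(2c'\lambda-C')\mathsf N .
\]
Choose $\lambda_0$ so that $2c'\lambda_0-C'\ge1$. The error in \eqref{conj} has squared norm at most $C\gamma^{-1}\ell^{-2}\mathsf N$, and is absorbed when $\gamma\ell^2$ is large. The bound on $f_x$ follows from \eqref{fx}.
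\end{proof}

\subsection{Estimates on a single wave packet}
Fix $\lambda$, $T_1\le T_0$ and $r\le r_0/2$ such that Lemma \ref{Lcarl} applies to both $\mathcal P_1$ and $\mathcal P_2$. Let $c_*=\min\{3T_1/8,\ r^2/4,\ 1/4\}$. For $n$ large we take
\[
x_0=x_n,\qquad\ell=\ell_n,\qquad k=k_n,\qquad\nu=\nu_n,\qquad\gamma=2\nu/c_*\ge\ell^{-4}.
\]
It suffices to show that $k\le C\gamma^2$, so we may assume that $k\ge\gamma^2$. Set
\[
\zeta=\chi\Big(\frac t{T_1}\Big)\chi\Big(\frac{x-x_n}\ell\Big)\chi\Big(\frac{y-y_0}r\Big),\qquad f=e^{\gamma\varphi}\zeta\omega,\qquad\tilde f=e^{\gamma\varphi}\zeta b .
\]
By \eqref{data}, $f(0)=\tilde f(0)=\tilde f_t(0)=0$, and
\[
g:=f_t(0)=\eps e^{-\nu}\Gamma\cos kx,\qquad\Gamma:=(e^{\gamma\varphi}\zeta)|_{t=0}.
\]
The function $\Gamma$ is a truncated Gaussian. Thus $\|\Gamma\|_0^2\ge c\ell/\gamma$ and
\[
\|(\Gamma_x,\Gamma_y)\|_0\le C\gamma^{1/2}\ell^{-1}\|\Gamma\|_0\le C\gamma\|\Gamma\|_0 .
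\]
An integration by parts gives $|\int\Gamma^2\cos2kx|\le C\gamma k^{-1}\|\Gamma\|_0^2$. Hence, for $n$ large,
\begin{equation}\label{gsize}
\|g\|_0\ge\tfrac12\eps e^{-\nu}\|\Gamma\|_0\ge c\,e^{-\nu}(\ell/\gamma)^{1/2},\qquad\|g_y\|_0\le C\gamma\|g\|_0 .
\end{equation}

On the support of $\nabla\zeta$ in $\mathcal Q$ we have $\varphi\le-c_*$. By Lemma \ref{Lreg}, every term below in which a derivative falls on $\zeta$ has norm at most $C\ell^{-1}e^{-c_*\gamma}=C\ell^{-1}e^{-2\nu}$. For $n$ large this is less than $\|g\|_0$, by \eqref{gsize} and $\nu\ge\ell^{-4}$. Let
\[
\mathsf R_1=\|e^{\gamma\varphi}\mathcal P_1(\zeta\omega)\|+\gamma^{1/2}\|g\|_0,\qquad\mathsf R_2=\|e^{\gamma\varphi}\mathcal P_2(\zeta b)\| .
\]
We combine \eqref{ineq}, the bound $|\varphi_x|\le2/\ell\le\gamma$ and Lemma \ref{Lcarl}:
\begin{align*}
\mathsf R_2&\le C\big(\|(\tilde f_t,\tilde f_y,\gamma\tilde f)\|+\|f\|+\|g\|_0\big)\le C\big(\gamma^{-1/2}\mathsf R_2+\gamma^{-3/2}\mathsf R_1+\|g\|_0\big),\\
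\mathsf R_1&\le C\big(\|(f_t,f_y,\gamma f)\|+\|(\tilde f_t,\tilde f_y,\tilde f_x,\gamma^2\tilde f)\|+\gamma^{1/2}\|g\|_0\big)\\
&\le C\big(\gamma^{-1/2}\mathsf R_1+\gamma^{1/2}\mathsf R_2+\gamma^{1/2}\|g\|_0\big).
\end{align*}
For $n$ large, it follows that $\mathsf R_1\le C\gamma^{1/2}\|g\|_0$. With $\mathcal P^\pm$ associated with $\mathcal P_1$, we conclude that
\begin{equation}\label{key}
\|\mathcal P^+f\|+\|\mathcal P^-f\|\le C\gamma^{1/2}\|g\|_0 .
\end{equation}

We now work on the short time interval $\mathcal I=(0,1/\gamma)$. Apply the energy estimate and Gronwall's lemma to $\J f_{tt}-f_{yy}=\mathcal P^+f-\gamma^2Vf$. Together with \eqref{key} and \eqref{fx}, they give
\begin{equation}\label{short}
\sup_{\mathcal I}\|(f_t,f_y,\gamma f)\|_0\le C\|g\|_0,\qquad\|f_x\|_{L^2(\mathcal I;L^2)}\le C\gamma^{1/2}\|g\|_0 .
\end{equation}
Let $\Phi(t)=\int f(t)\,g\,dx\,dy$. Then $\Phi(0)=0$, $\Phi'(0)=\|g\|_0^2$, and
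\[
\J\Phi''=\int\big((\mathcal P^+f-\gamma^2Vf)g-f_yg_y\big)\,dx\,dy .
\]
By \eqref{gsize}--\eqref{short}, $\|\Phi''\|_{L^2(\mathcal I)}\le C\gamma^{1/2}\|g\|_0^2$. Hence $\Phi(t)\ge t\,(1-C\sqrt{\gamma t})\,\|g\|_0^2$ on $\mathcal I$, and so
\[
\|\Phi\|_{L^2(\mathcal I)}\ge c\,\gamma^{-3/2}\|g\|_0^2 .
\]
On the other hand, $\Phi=-\eps e^{-\nu}k^{-1}\int(f\Gamma)_x\sin kx\,dx\,dy$. By \eqref{gsize} and \eqref{short},
\[
\|\Phi\|_{L^2(\mathcal I)}\le Ck^{-1}\gamma^{1/2}\|g\|_0^2 .
\]
The last two inequalities give $k\le C\gamma^2=4Cc_*^{-2}\nu^2$, which proves Proposition \ref{P2}.\qed

\appendix
\section{Product and commutator laws}

We use the subadditivity $\Lambda(\xi)\le\Lambda(\xi-\eta)+\Lambda(\eta)$ and the fact that $\br\xi^{-1}\in L^2(\R)$.

\begin{proof}[Proof of Lemma \ref{Lprod}]
By the Cauchy--Schwarz inequality, $|\widehat{If}(\xi,y)|\le\sqrt y\,|f|_\xi$. Hence
\[
|(If)g|_\xi+|(If)(Ig)|_\xi^*\le C\int_\R|f|_{\xi-\eta}\,|g|_\eta\,d\eta .
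\]
Moreover,
\[
\br\xi^se^{\rho\Lambda(\xi)}\le C\big(\br{\xi-\eta}^s+\br\eta^s\big)e^{\rho\Lambda(\xi-\eta)}e^{\rho\Lambda(\eta)} .
\]
We conclude by Young's inequality $L^2*L^1\subset L^2$, since $\|e^{\rho\Lambda(\xi)}|f|_\xi\|_{L^1_\xi}\le C\|f\|_{\rho,1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcanc}]
Let $m(\xi)=\br\xi^2e^{\rho\Lambda(\xi)}$, $m=m(D_x)$ and $z'=Iz$. Since $I^*$ is the adjoint of $I$, an integration by parts in $x$ shows that the sum to be estimated equals
\begin{equation}\label{three}
\br{[m,b]h_x,mz'}_{L^2}+\br{[m,b]z'_x,mh}_{L^2}-\br{b_x\,mh,mz'}_{L^2}.
\end{equation}
We claim that
\begin{equation}\label{symb}
|m(\xi)-m(\eta)|\,|\eta|\le C\,m(\xi-\eta)\,m(\eta)\,\Lambda(\xi)^{\frac12}\Lambda(\eta)^{\frac12}\big(\br{\xi-\eta}^{-1}+\br\eta^{-1}\big).
\end{equation}
If $|\xi-\eta|\le|\eta|/2$, then $\br\xi$ and $\br\eta$ are comparable. By the mean value theorem, the left-hand side is at most $C|\xi-\eta|e^{\rho\Lambda(\xi-\eta)}\Lambda(\eta)m(\eta)$, which gives \eqref{symb}. Otherwise $\br\xi,\br\eta\le3\br{\xi-\eta}$, so that $m(\xi)+m(\eta)\le Cm(\xi-\eta)e^{\rho\Lambda(\eta)}$. Since $|\eta|e^{\rho\Lambda(\eta)}\le m(\eta)\br\eta^{-1}$, \eqref{symb} follows again.

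In each term of \eqref{three}, we take the Fourier transform in $x$, and estimate $\hat b,\hat h$ in $L^2_y$ and $\hat z'$ in $L^\infty_y$, with $\sup_y|\hat z'(\xi,y)|\le|z|_\xi$. We use \eqref{symb} for the first two terms, and $|\xi-\eta|\le m(\xi-\eta)\br{\xi-\eta}^{-1}$ for the third. It remains to observe that
\[
\iint f_1(\xi-\eta)f_2(\eta)f_3(\xi)\big(\br{\xi-\eta}^{-1}+\br\eta^{-1}\big)\,d\xi\,d\eta\le C\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}
\]
for non-negative $f_1,f_2,f_3$, by Young's inequality.
\end{proof}

\end{document}
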